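\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Dynamics of an extended charge in slowly varying fields:\\
an exact equation of motion and the Landau--Lifshitz force}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Abraham model of a rigid charge coupled to the Maxwell field and driven by external fields varying on the scale $1/\eps$. The charge is not assumed to be small. We only exclude bare masses for which the linearization at rest has an undamped mode; they form a finite set or a sequence tending to zero. Our first result is that the motion is attracted exponentially, on the whole half-axis of time, to a solution of an ordinary differential equation of second order. The second one identifies this equation, up to $O(\eps^2)$, as the Landau--Lifshitz equation. In particular, radiation reaction is resolved in the trajectory itself, and Larmor's law holds on the times over which a finite part of the energy is lost. The proofs treat the model as an equation with state-dependent delay and rest on a quasi-stability estimate.
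\end{abstract}

\section{Introduction}

The purpose of this paper is to derive the equation of motion of a radiating charge from the Maxwell--Lorentz system
\begin{gather}
\begin{gathered}
\partial_tE=\operatorname{curl}B-\rho(\cdot-q)\dot q,\qquad \partial_tB=-\operatorname{curl}E,\\
\operatorname{div}E=\rho(\cdot-q),\qquad \operatorname{div}B=0,
\end{gathered}\label{maxwell}\\
\frac{d}{dt}\frac{m\dot q}{\sqrt{1-|\dot q|^2}}
=\eps F(\eps q,\dot q)+\int_{\R^3}\rho(x-q)\,(E+\dot q\times B)\,dx .\label{newton}
\end{gather}
Here $\rho$ is a fixed radial charge density with total charge $Q=\int\rho$, $m>0$ is the bare mass, and $F(y,u)=-\nabla V(y)+u\times b(y)$ is the force of static external fields. The small parameter $\eps$ measures the size of the particle against the scale of these fields.

Let $\tau=\eps t$, $y(\tau)=\eps q(t)$ and $u=y'=dy/d\tau$. Formal expansions going back to Abraham and Lorentz predict that
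\begin{equation}\label{LD}
M(u)u'=F(y,u)+\eps\cA(u,u',u'')+O(\eps^2).
\end{equation}
The matrix $M(u)$ is the sum of the bare and the electromagnetic mass (see \eqref{mass}), and, with $\ga=(1-|u|^2)^{-1/2}$,
\[
\cA(u,\eta,\zeta)=\frac{Q^2}{6\pi}\Big[\ga^2\zeta+\ga^4(u\cdot\zeta)u+3\ga^4(u\cdot\eta)\eta+3\ga^6(u\cdot\eta)^2u\Big].
\]
Without the remainder, \eqref{LD} has runaway solutions. Landau and Lifshitz \cite[\S76]{LL} eliminate $u'$ and $u''$ from $\cA$ by means of the leading order equation. In the present model this gives
\begin{gather}
y'=u,\qquad u'=G_0(y,u)+\eps G_1(y,u),\label{LLeq}\\
G_0=M^{-1}F,\qquad G_1=M^{-1}\cA(u,G_0,J_0),\qquad J_0=(\partial_yG_0)u+(\partial_uG_0)G_0 .\notag
\end{gather}

The rigorous study of this limit was begun by Komech, Kunze and Spohn \cite{KKS} for a scalar field. The work closest to ours is that of Kunze and Spohn \cite{KuS}; see also \cite{KuS2,Sp00}, the book \cite{Sp04} and the survey \cite{KK}. For soliton initial data and \emph{sufficiently small} $\rho$, they compare the true motion on bounded intervals of $\tau$ with a motion on the center manifold of the truncated equation \eqref{LD}. The energies agree up to $O(\eps^2)$. Positions and velocities agree up to $O(\eps)$, which is the size of the radiation term itself. To our knowledge three questions have remained open:
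\begin{itemize}
\item[(i)] whether the effective equation holds for charges which are not small;
\item[(ii)] whether the term $\eps G_1$ can be detected in the true trajectory;
\item[(iii)] whether it governs the motion for $\tau\sim1/\eps$, when its effect is of order one.
\end{itemize}
The derivation of the self-force in \cite{GHW} is of a different kind, since it starts from an assumed family of solutions with prescribed scaling. Results for large charges are available when $\eps$ is not used as a parameter. Relaxation of the acceleration was proved in \cite{KS,IKM} under the Wiener condition $\hat\rho\ne0$. Asymptotic stability of solitons of neutral particles was proved in \cite{IKS}, and \cite{Ko} contains recent results in two dimensions. These papers give no effective equation.

Our approach is related to the work of Chueshov and Rezounenko \cite{CR} on second order equations with state-dependent delay. They treat the history of the velocity as the derivative of the history of the displacement, so that the delay term is Lipschitz and no compatibility condition is needed. Adapting the method of \cite{CL}, they then bound the difference of two solutions by a decaying exponential plus a compact seminorm. This quasi-stability estimate gives a finite-dimensional attractor and, when applied to time shifts, the regularity of complete trajectories.

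We also use an estimate of this type. After elimination of the field, \eqref{newton} is a second order equation whose retardations depend on the trajectory. There is no friction term, and its role is taken by a positivity property of the radiated power. In our quasi-stability estimate the compact seminorm involves only the position and the velocity, and it comes with a small coefficient. For this reason the attracting set is a six-dimensional graph. Such graphs are familiar for equations with small delay \cite{Dr,Ch}, and we use the usual Lyapunov--Perron and asymptotic phase arguments. However, that theory requires the product of the delay and the Lipschitz constant to be small, which here would again restrict the charge.

Our main results, Theorems \ref{th:main} and \ref{th:LL}, answer (i)--(iii) affirmatively. There is a Lipschitz vector field $G_\eps=G_0+\eps G_1+O(\eps^2)$ such that the solutions of $y''=G_\eps(y,y')$ are \emph{exact} trajectories of \eqref{maxwell}, \eqref{newton}. The true motion approaches one of them like $e^{-\nu\tau/\eps}$ for all $\tau\ge0$. For soliton data we compute the initial slip and obtain \eqref{LLeq} with an error $O(\eps^2)$. The only condition linking $\rho$ and $m$ is hypothesis (S1) below, and it is necessary for our estimates. The initial radiation is assumed to be compactly supported. It may be arbitrarily large under the Wiener condition.

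The plan is as follows. Section \ref{s:wp} reduces the model to a delay system. Dissipativity and quasi-stability are proved in Sections \ref{s:dis} and \ref{s:qs}. Section \ref{s:main} contains the main theorems. In Section \ref{s:ex} we apply them to synchrotron motion and to a potential well, and we discuss the exceptional masses.

\section{Well-posedness and reduction to a delay system}\label{s:wp}

Our standing hypotheses are the following.
\begin{itemize}
\item[{\bf (R1)}] \emph{The function $\rho\in C_0^\infty(\R^3)$ is real, radial, not identically zero, and vanishes for $|x|\ge R$.}
\item[{\bf (F1)}] \emph{The potential $V$ is bounded from below, $\operatorname{div}b=0$, and $\nabla V$ and $b$ are bounded together with all their derivatives.}
\end{itemize}
It is known \cite{KS,Sp04} that data with $E,B\in L^2$ and $|\dot q|<1$ which satisfy the two constraints in \eqref{maxwell} determine a unique global solution. This solution conserves the energy
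\[
m(1-|\dot q|^2)^{-1/2}+V(\eps q)+\tfrac12\big(\|E\|^2_{L^2}+\|B\|^2_{L^2}\big).
\]
For $|v|<1$ let $(E_v,B_v)(x-vt)$ be the soliton, that is, the travelling $L^2$ solution of \eqref{maxwell} with $q=vt$. We consider initial data
\begin{equation}\label{data}
q(0)=0,\quad \dot q(0)=v^0,\quad (E,B)|_{t=0}=(E_{v^0},B_{v^0})+(E^0,B^0),
\end{equation}
which do not depend on $\eps$. The fields $E^0,B^0$ are smooth, divergence free and supported in some ball $|x|\le R_1$. If they vanish, we speak of \emph{soliton data}. By conservation of energy, there is $c_0<1$ such that $|\dot q(t)|\le c_0$ for all $t$ and $\eps$. We fix $c_0<c_1<c_2<c_3<1$. The letter $C$ denotes constants independent of $\eps$ and of time.

We use the transform $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and put
\[
\kappa(s)=\int_{\R^2}\rho(s,x_2,x_3)\,dx_2dx_3,\qquad \Lambda=\kappa*\kappa .
\]
Then $\hat\kappa(\xi)=\hat\rho(\xi\om)$ for every $\om\in S^2$. The function $\Lambda$ is smooth, even and supported in $[-2R,2R]$, and $\int_0^\infty\Lambda=Q^2/2$. Let $d\mu=d\om/8\pi^2$ on $S^2$, and let $P_\om$ be the orthogonal projection onto $\om^\perp$. For $|v|<1$ set
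\[
\chi=1-\om\cdot v,\qquad a=\chi^{-1}P_\om v,\qquad
N=P_\om+a\otimes\om=I+\chi^{-1}(v-\om)\otimes\om ,
\]
where $(a\otimes\om)\eta=(\om\cdot\eta)a$. Thus $N$ is the projection onto $\om^\perp$ along $\om-v$, and $\partial_va=\chi^{-1}N$. The bare and the effective mass are
\begin{equation}\label{mass}
M_0(v)=m\ga(I+\ga^2v\otimes v),\qquad M(v)=M_0(v)+\Lambda(0)\int\chi^{-1}N^TN\,d\mu .
\end{equation}
Both are positive definite, and $M$ is the Hessian of
\[
L(v)=-m\sqrt{1-|v|^2}+\tfrac12\Lambda(0)\int\chi^{-1}|P_\om v|^2d\mu .
\]
The function $H(y,u)=u\cdot\nabla L(u)-L(u)+V(y)$ is conserved by \eqref{LLeq} when $\eps=0$.

The next lemma is a form of the classical memory equation (cf.\ \cite{Sp04}). We derive it from the translation representation of Lax and Phillips \cite{LP}.

\begin{lemma}\label{le:force}
Let $q$ be any trajectory with locally Lipschitz velocity $v=\dot q$, $|v|\le c_3$. Let $(E,B)$ solve \eqref{maxwell} with the data \eqref{data}. Then the integral in \eqref{newton} equals
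\begin{equation}\label{force}
f^0(t)+\int\!\!\int_0^t\frac{\chi(t)}{\chi(r)}\,
\Lambda'\big(t-r-\om\cdot(q(t)-q(r))\big)\,N(t)^TN(r)\,\dot v(r)\,dr\,d\mu ,
\end{equation}
where $\chi(r)$ and $N(r)$ are evaluated at $v(r)$. The term $f^0(t)$ is a continuous function of $(t,q(t),v(t))$, Lipschitz in the last two arguments and bounded by $C\|(E^0,B^0)\|_{L^2}$. It vanishes for $t\ge t_1=(R+R_1)/(1-c_3)$.
\end{lemma}

\begin{proof}
Define $w(t,s,\om)\in\om^\perp$ by its Fourier transform in $s\in\R$:
\[
\hat w(t,\xi,\om)=i\xi\big[P_\om\hat E(t,\xi\om)-\om\times\hat B(t,\xi\om)\big].
\]
By Plancherel's theorem, $\iint|w|^2ds\,d\mu$ is the squared $L^2$ norm of the divergence free part of $(E,B)$. Equations \eqref{maxwell} give
\[
(\partial_t+\partial_s)w=-\kappa'(s-\om\cdot q)\,P_\om v .
\]
In particular, a soliton centered at $q$ corresponds to $w=-\kappa(s-\om\cdot q)a$. Plancherel's theorem in polar coordinates also gives
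\begin{align*}
\int\rho(x-q)E\,dx&=\iint\kappa'(s-\om\cdot q)\,w\,ds\,d\mu,\\
\int\rho(x-q)B\,dx&=\iint\kappa'(s-\om\cdot q)\,\om\times w\,ds\,d\mu .
\end{align*}
Here we used that the Coulomb part of $E$ exerts no force, and that the cross terms are odd under $(\xi,\om)\mapsto(-\xi,-\om)$. Since $w+v\times(\om\times w)=\chi N^Tw$, the force is $\iint\kappa'(s-\om\cdot q)\chi N^Tw\,ds\,d\mu$.

Put $z=w+\kappa(s-\om\cdot q)a$. Since $\int\kappa\kappa'=0$, we may replace $w$ by $z$ in the force. Moreover $(\partial_t+\partial_s)z=\kappa(s-\om\cdot q)\chi^{-1}N\dot v$, so that
\[
z(t,s,\om)=z^0(s-t,\om)+\int_0^t\kappa\big(s-t+r-\om\cdot q(r)\big)\,\chi(r)^{-1}N(r)\dot v(r)\,dr .
\]
The integral produces the second term in \eqref{force}, and $z^0$ produces $f^0$. The function $z^0$ corresponds to $(E^0,B^0)$, so it is supported in $|s|\le R_1$ by the Paley--Wiener theorem. As $t-\om\cdot q(t)\ge(1-c_3)t$, the stated properties of $f^0$ follow.
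\end{proof}

Only lags $s=t-r\le h:=2R/(1-c_3)$ contribute to \eqref{force}. To obtain a globally defined system we choose a smooth map $\Pi:\R^3\to\{|v|\le c_3\}$ with bounded derivatives, which commutes with orthogonal transformations and is the identity for $|v|\le c_2$. For $\psi\in C([-h,0];\R^3)$ and $0\le s\le h$ let
\[
K(\psi;s)=M_0^{-1}(0)\int\frac{\chi(0)}{\chi(-s)}\,\Lambda'\Big(\int_{-s}^0\chi(\theta)\,d\theta\Big)N(0)^TN(-s)\,d\mu ,
\]
where $M_0(\theta)$, $\chi(\theta)$ and $N(\theta)$ are evaluated at $\Pi(\psi(\theta))$. The kernel $K$ is bounded, and
\begin{equation}\label{Klip}
|K(\psi^1;s)-K(\psi^2;s)|\le C\max_{[-h,0]}|\psi^1-\psi^2| .
\end{equation}
Let $g(x,v)=M_0(\Pi v)^{-1}F(x,\Pi v)$. As usual $\beta_t(\theta)=\beta(t+\theta)$ denotes the history on $[-h,0]$, and $\|\beta_t\|$ is its supremum norm. We study the system
\begin{equation}\label{sys}
\begin{gathered}
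\dot x=\eps\Pi(v),\qquad \dot v=\al,\\
\al(t)=\int_0^hK(v_t;s)\,\al(t-s)\,ds+\eps g(x(t),v(t)),
\end{gathered}
\end{equation}
and write $X=(x,v)$.

Given a solution of \eqref{maxwell}, \eqref{newton}, \eqref{data}, put $x=\eps q$ and $v=\dot q$, with $v=v^0$ and $\al=0$ for $t<0$. By Lemma \ref{le:force}, these functions satisfy \eqref{sys} for $t\ge0$ with the additional term $M_0^{-1}f^0$ in the last equation. This term is absent for $t\ge t_1$, and for soliton data it is absent altogether.

\begin{remark}
The value $p$ of the argument of $\Lambda'$ in \eqref{force} corresponds to the lag $s$ which solves $s-\om\cdot(q(t)-q(t-s))=p$. Thus the force is a superposition of terms with state-dependent delay. Estimate \eqref{Klip} says that its kernel is Lipschitz in the $C^1$ norm of $q_t$, which is the norm used in \cite{CR}.
\end{remark}

\begin{proposition}\label{pr:wp}
Let $\eps\ge0$. Given $X(t_0)$ and a bounded measurable function $\al$ on $[t_0-h,t_0)$, system \eqref{sys} has a unique solution on $[t_0,\infty)$, and $\al$ is continuous there. On bounded intervals $\al$ depends continuously on $\eps$ in the uniform norm. The same is true in the presence of the term $M_0^{-1}f^0$.
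\end{proposition}

\begin{proof}
The values of $\al$ after $t_0$ enter the right-hand side only through integrals. By \eqref{Klip}, the Picard map is therefore a contraction on a short interval. Since $K$, $g$ and $f^0$ are bounded, Gronwall's lemma excludes blow-up. Applied to the difference of two solutions, it gives the continuous dependence.
\end{proof}

\section{Asymptotic properties: dissipativity}\label{s:dis}

We now show that small accelerations are damped. Consider the entire function
\[
\ell(\la)=-\int_0^\infty\Lambda'(s)e^{-\la s}ds,\qquad \ell(0)=\Lambda(0)>0,\quad \ell'(0)=-\frac{Q^2}2 .
\]
Integrating by parts and using $\hat\Lambda=\hat\kappa^2$, we find
\begin{equation}\label{ell}
\begin{aligned}
\la\ell(\la)&=\frac1{2\pi}\int_\R\frac{\xi^2\hat\kappa(\xi)^2}{\la-i\xi}\,d\xi &&(\operatorname{Re}\la>0),\\
\operatorname{Re}\,[i\xi\,\ell(i\xi)]&=\tfrac12\xi^2\hat\kappa(\xi)^2 &&(\xi\in\R).
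\end{aligned}
\end{equation}
We add one more hypothesis.
\begin{itemize}
\item[{\bf (S1)}] \emph{For all real $\xi$ we have $3\pi m+\ell(i\xi)\ne0$.}
\end{itemize}

\begin{remark}\label{re:S}
By \eqref{ell}, the equality $3\pi m+\ell(i\xi)=0$ forces $\hat\kappa(\xi)=0$. Hence the Wiener condition implies (S1) for every $m>0$. For general $\rho$ the real zeros of $\hat\kappa$ are isolated, and $\ell(i\xi)\to0$ as $|\xi|\to\infty$. So the masses violating (S1) form a finite set or a sequence tending to zero. They correspond to the self-oscillations of Bohm and Weinstein \cite{BW}.
\end{remark}

Let $K_v(s)$ be the kernel of the constant history $\psi\equiv v$, extended by zero for $s>h$, and let $\widetilde K_v$ be its Laplace transform. For $|v|\le c_3$ put
\begin{equation}\label{Delta}
\Delta_v(\la)=M_0(v)+\int\chi^{-1}\ell(\la/\chi)\,N^TN\,d\mu .
\end{equation}
Then $I-\widetilde K_v(\la)=M_0(\Pi v)^{-1}\Delta_{\Pi v}(\la)$ for every $v\in\R^3$.

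\begin{lemma}\label{le:res}
Assume (R1) and (S1). There are $\nu>0$ and $C$ such that for every $v\in\R^3$ the resolvent kernel $\Gamma_v$ of $K_v$ satisfies $|\Gamma_v(s)|\le Ce^{-2\nu s}$, $s\ge0$.
\end{lemma}

\begin{proof}
We first show that $\Delta_v(\la)$ is invertible for $\operatorname{Re}\la\ge0$ and $|v|\le c_3$. For $0\ne\eta\in\mathbb C^3$,
\[
\operatorname{Re}\langle\la\Delta_v(\la)\eta,\eta\rangle
=\operatorname{Re}\la\,\langle M_0\eta,\eta\rangle
+\int\operatorname{Re}\Big[\frac\la\chi\,\ell\Big(\frac\la\chi\Big)\Big]|N\eta|^2d\mu .
\]
If $\operatorname{Re}\la>0$, this is positive by \eqref{ell}. If $\la=i\xi\ne0$, it equals
\[
\frac12\int(\xi/\chi)^2\,\hat\kappa(\xi/\chi)^2\,|N\eta|^2d\mu .
\]
The vector $N\eta$ vanishes for at most two values of $\om$. If $v\ne0$, the level sets of $\chi$ on $S^2$ have measure zero, so $\hat\kappa(\xi/\chi)\ne0$ almost everywhere and the integral is positive. If $v=0$, then $\Delta_0(i\xi)=(m+\ell(i\xi)/3\pi)I$, which is invertible by (S1). Finally, $\Delta_v(0)=M(v)$ is invertible.

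The kernel $K_v$ is smooth on $[0,\infty)$, has compact support, and $K_v(0)=0$. Therefore $|\widetilde K_v(\la)|\le C(1+|\la|)^{-2}$ for $\operatorname{Re}\la\ge-1$. By compactness there is $\nu\in(0,1/2)$ such that $(I-\widetilde K_v(\la))^{-1}$ is uniformly bounded for $\operatorname{Re}\la\ge-2\nu$. The Laplace transform of $\Gamma_v$ is $(I-\widetilde K_v)^{-1}\widetilde K_v$ (see \cite{GLS}). Inverting it along the line $\operatorname{Re}\la=-2\nu$ gives the claim.
\end{proof}

Positivity on the imaginary axis is also the basis of the spectral analysis in \cite{IKS}, where it comes from the Wiener condition. Above it comes from the Doppler factor $\chi$ whenever $v\neq0$. From now on (R1), (F1) and (S1) are in force.

\begin{lemma}\label{le:lin}
There are $\delta_0>0$ and $C_0\ge1$ with the following property. Let $|\dot v|\le\delta_0$ on $[t_0-h,T]$, and let $\beta$ be a bounded function on this interval such that
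\begin{equation}\label{lin}
\beta(t)=\int_0^hK(v_t;s)\beta(t-s)\,ds+\phi(t),\qquad t_0\le t\le T .
\end{equation}
Then for these $t$
\begin{equation}\label{linest}
\|\beta_t\|\le C_0\Big[e^{-\nu(t-t_0)}\|\beta_{t_0}\|+\sup_{t_0\le r\le t}e^{-\nu(t-r)}|\phi(r)|\Big].
\end{equation}
If $|\dot v|\le\delta_0$ on $(-\infty,T]$ and $\phi$ is bounded and continuous there, then \eqref{lin} has exactly one bounded solution on $(-\infty,T]$. It is continuous and satisfies \eqref{linest} with $t_0=-\infty$ and without the first term.
\end{lemma}

\begin{proof}
Let $t_0=0$ and fix $t$. We freeze the kernel at $v(t)$. By \eqref{Klip}, for $0\le r\le t$ we have $\beta(r)=\int_0^rK_{v(t)}(r-s)\beta(s)\,ds+\phi^t(r)$, where
\[
|\phi^t(r)|\le|\phi(r)|+C\|\beta_0\|\mathbf 1_{\{r\le h\}}+C\delta_0(1+t-r)\|\beta_r\| .
\]
Hence $\beta(t)=\phi^t(t)+\int_0^t\Gamma_{v(t)}(t-r)\phi^t(r)\,dr$. Put
\[
S(t)=\sup_{0\le r\le t}e^{\nu r}\|\beta_r\|,\qquad \Phi(t)=\sup_{0\le r\le t}e^{\nu r}|\phi(r)| .
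\]
Lemma \ref{le:res} gives $e^{\nu t}|\beta(t)|\le C[\Phi(t)+\|\beta_0\|+\delta_0S(t)]$. The right-hand side is nondecreasing in $t$, so $S(t)$ obeys the same bound with a larger $C$. For small $\delta_0$ this is \eqref{linest}.

For the last statement, solve \eqref{lin} on $[-n,T]$ with zero history. By \eqref{linest} these solutions are uniformly bounded. By \eqref{linest} applied to their differences, they converge locally uniformly as $n\to\infty$. Uniqueness and the estimate follow by letting $t_0\to-\infty$.
\end{proof}

\begin{proposition}\label{pr:diss}
Let $A_*=\max\{1,C_0\sup|g|\}$. If a solution of \eqref{sys} on $[t_0,\infty)$ satisfies $C_0\|\al_{t_0}\|+A_*\eps<\delta_0$, then
\[
\|\al_t\|\le C_0e^{-\nu(t-t_0)}\|\al_{t_0}\|+A_*\eps,\qquad t\ge t_0 .
\]
\end{proposition}

\begin{proof}
As long as $|\al|\le\delta_0$, this is \eqref{linest} with $\beta=\al$ and $\phi=\eps g$. The resulting bound is less than $\delta_0$, and $\al$ is continuous on $[t_0,\infty)$. So the bound persists for all $t$.
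\end{proof}

\begin{remark}\label{re:relax}
We call the data \eqref{data} \emph{relaxing} if the solution with $\eps=0$ satisfies $\ddot q(t)\to0$ as $t\to+\infty$. Then $\ddot q$ decays exponentially by Proposition \ref{pr:diss}, and $v_+=\lim\dot q(t)$ exists. There are two classes of such data.

{\bf (1)} Under (S1), all data with sufficiently small $\|(E^0,B^0)\|_{L^2}$ are relaxing. This follows from the preceding proof with $\phi=M_0^{-1}f^0$.

{\bf (2)} Under the Wiener condition, \emph{all} data \eqref{data} are relaxing. Indeed, by \cite{IKM}, if $\hat\rho$ has no real zeros and there are no external fields, then $\ddot q\to0$ whenever the initial fields satisfy $|E|+|B|+|x|(|\nabla E|+|\nabla B|)=O(|x|^{-\sigma})$ with $\sigma>3/2$. Our data have $\sigma=2$.
\end{remark}

\section{Asymptotic properties: quasi-stability}\label{s:qs}

The following estimate is the counterpart of the quasi-stability inequality of \cite{CR}.

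\begin{theorem}[Quasi-stability]\label{th:qs}
There are $\delta_1\in(0,\delta_0)$ and $C$ with the following property. Let $\eps\le\delta\le\delta_1$, and let two solutions of \eqref{sys} on $[t_0,T]$ satisfy $|\al^j|\le\delta$ on $[t_0-h,T]$. Then $\beta=\al^1-\al^2$ and $Y=X^1-X^2$ satisfy
\begin{equation}\label{qs}
\|\beta_t\|\le Ce^{-\nu(t-t_0)}\|\beta_{t_0}\|+C\delta\max_{t_0\le r\le t}e^{-\nu(t-r)}|Y(r)|,\qquad t_0\le t\le T .
\end{equation}
\end{theorem}

\begin{proof}
The function $\beta$ solves \eqref{lin} with $v=v^1$ and
\[
\phi(t)=\int_0^h\big[K(v^1_t;s)-K(v^2_t;s)\big]\al^2(t-s)\,ds+\eps\big[g(X^1(t))-g(X^2(t))\big].
\]
Since $\dot v^j=\al^j$, we have $\|v^1_t-v^2_t\|\le|Y(t)|+h\|\beta_t\|$. Thus \eqref{Klip} yields
\begin{equation}\label{phi}
|\phi(t)|\le C\delta\big(|Y(t)|+\|\beta_t\|\big).
\end{equation}
We insert this in \eqref{linest}, multiply by $e^{\nu t}$ and take the supremum over an interval starting at $t_0$. For small $\delta_1$ the term containing $\|\beta_t\|$ is absorbed on the left.
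\end{proof}

We will use \eqref{qs} together with the inequality
\begin{equation}\label{Ydot}
|\dot Y|\le|\beta|+C\eps|Y| ,
\end{equation}
which follows from the first line of \eqref{sys}.

\section{Invariant manifold and effective dynamics}\label{s:main}

Let $\cD=\R^3\times\{|u|\le c_1\}$. Recall that $y(\tau)=\eps q(\tau/\eps)$ and $u=y'$.

\begin{theorem}[Exact equation of motion]\label{th:main}
Let (R1), (F1) and (S1) hold. There are $\eps_0,\nu,C>0$ and maps $G_\eps:\cD\to\R^3$, $0<\eps\le\eps_0$, with a common Lipschitz constant, which have the following properties.
\begin{itemize}
\item[{\bf (a)}] On $\cD$,
\[
|G_\eps-G_0-\eps G_1|\le C\eps^2\big(|u|+|\nabla V(y)|\big).
\]
\item[{\bf (b)}] Every solution of
\begin{equation}\label{ode}
y'=u,\qquad u'=G_\eps(y,u)
\end{equation}
which stays in $\cD$ for $0\le\tau\le T$ is, on this interval, the trajectory of a finite energy solution of \eqref{maxwell}, \eqref{newton}.
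\item[{\bf (c)}] Let the data \eqref{data} be relaxing, with speed bound $c_0$. There are $\eps_1>0$ and $C_1$, depending on the data, such that for $\eps\le\eps_1$ exactly one solution $(y^*,u^*):[0,\infty)\to\cD$ of \eqref{ode} satisfies
\begin{equation}\label{track}
\eps^{-1}|y-y^*|+|u-u^*|+\eps|u'-(u^*)'|\le C_1e^{-\nu\tau/\eps},\qquad \tau\ge0 .
\end{equation}
Moreover, $(y^*(0),u^*(0))\to(0,v_+)$ as $\eps\to0$.
\end{itemize}
\end{theorem}

To state the second theorem we introduce the Schott matrix and the Larmor--Li\'enard power,
\[
\Sigma(u)=\frac{Q^2}{6\pi}\ga^2(I+\ga^2u\otimes u),\qquad
\cP(u,\eta)=\frac{Q^2}{6\pi}\big[\ga^4|\eta|^2+\ga^6(u\cdot\eta)^2\big].
\]
Differentiation shows that along any smooth curve
\begin{equation}\label{schott}
\begin{aligned}
\cA(u,u',u'')&=(\Sigma(u)u')'-\cP(u,u')\,u,\\
u\cdot\cA(u,u',u'')&=(u\cdot\Sigma(u)u')'-\cP(u,u').
\end{aligned}
\end{equation}

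\begin{theorem}[Radiation reaction]\label{th:LL}
Let (R1), (F1) and (S1) hold. Consider soliton data, and put
\[
u_\eps=v^0+\eps M(v^0)^{-1}\Sigma(v^0)\,G_0(0,v^0).
\]
For all small $\eps$ the following statements hold.
\begin{itemize}
\item[{\bf (a)}] Estimate \eqref{track} holds with $C\eps$ in place of $C_1$, and
\[
|y^*(0)|+|u^*(0)-u_\eps|\le C\eps^2 .
\]
\item[{\bf (b)}] Let $(\bar y,\bar u)$ solve the Landau--Lifshitz equation \eqref{LLeq} with initial value $(0,u_\eps)$. For every $T>0$ and all sufficiently small $\eps$,
\[
|y-\bar y|\le C_T\eps^2,\qquad |u-\bar u|\le C_T\eps^2+C\eps e^{-\nu\tau/\eps},\qquad 0\le\tau\le T .
\]
\item[{\bf (c)}] For all $\tau\ge0$,
\[
\Big|H(y(\tau),u(\tau))-H(0,v^0)+\eps\int_0^\tau\cP(u,u')\,d\tau_1\Big|\le C(\eps+\eps^2\tau).
\]
\end{itemize}
\end{theorem}

We divide the argument into four lemmas, in which $\eps_0$ is decreased when necessary. A solution of \eqref{sys} on the whole line is called \emph{slow} if $|\al|\le A_*\eps$ everywhere.

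\begin{lemma}\label{le:slow}
For every $X^0\in\R^6$ there is exactly one slow solution with $X(0)=X^0$. The map $G_\eps(X^0):=\al(0)/\eps$ is Lipschitz on $\R^6$, uniformly in $\eps$.
\end{lemma}

\begin{proof}
The set of continuous functions $\al$ on $(-\infty,0]$ with $|\al|\le A_*\eps$ is complete in the metric $\operatorname{dist}(\al^1,\al^2)=\sup e^{\nu t}|\al^1(t)-\al^2(t)|$. Given such $\al$, define $X$ by the first line of \eqref{sys} and $X(0)=X^0$. Let $\mathcal T\al$ be the bounded solution of \eqref{lin} with $\phi=\eps g(X)$. By Lemma \ref{le:lin}, $|\mathcal T\al|\le A_*\eps$.

For two such functions, integration from $0$ to $t$ gives
\[
|X^1(t)-X^2(t)|+\|v^1_t-v^2_t\|\le Ce^{-\nu t}\operatorname{dist}(\al^1,\al^2).
\]
Therefore $\mathcal T\al^1-\mathcal T\al^2$ solves \eqref{lin} with $v=v^1$ and with a forcing term bounded by $C\eps e^{-\nu t}\operatorname{dist}(\al^1,\al^2)$. By \eqref{linest}, $\mathcal T$ has Lipschitz constant $C\eps<1$. Its fixed point solves \eqref{sys} for $t\le0$. We continue it by Proposition \ref{pr:wp}. Proposition \ref{pr:diss} with $t_0\to-\infty$ shows that the solution is slow.

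Now take two slow solutions, and put
\[
S_\beta=\sup_{t\le0}e^{\nu t}\|\beta_t\|,\qquad S_Y=\sup_{t\le0}e^{\nu t}|Y(t)| .
\]
Both numbers are finite. Estimate \eqref{qs} with $\delta=A_*\eps$ and $t_0\to-\infty$ gives $S_\beta\le C\eps S_Y$. Integration of \eqref{Ydot} gives $S_Y\le|Y(0)|+\nu^{-1}(S_\beta+C\eps S_Y)$. Hence $S_\beta\le C\eps|Y(0)|$. This proves uniqueness and the Lipschitz bound.
\end{proof}

Time shifts of slow solutions are slow. Consequently the slow solutions, written as $Z(\tau)=(y,u)(\tau)=X(\tau/\eps)$, are precisely the solutions of
\begin{equation}\label{odeglob}
Z'=\big(\Pi(u),G_\eps(Z)\big).
\end{equation}
Let $L_0$ be a Lipschitz constant of this vector field, independent of $\eps$. We assume that $\eps_0L_0<\nu$.

\begin{lemma}\label{le:track}
There is $\delta_2>0$ such that, for every solution of \eqref{sys} on $[t_0,\infty)$ with $\|\al_{t_0}\|\le\delta_2$, there is a slow solution satisfying, for $t\ge t_0$,
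\[
\eps^{-1}|x-x^*|+|v-v^*|+\|\al_t-\al^*_t\|\le C\big(\eps+\|\al_{t_0}\|\big)e^{-\nu(t-t_0)} .
\]
No other slow solution satisfies $|X-X^*|=O(e^{-\nu t})$.
\end{lemma}

\begin{proof}
Let $t_0=0$. By Proposition \ref{pr:diss}, $|\al|\le\delta:=C_0\delta_2+A_*\eps_0$, and $\delta$ is as small as we wish. Let $X^n$ be the slow solution with $X^n(n)=X(n)$. Put $Y=X-X^n$ and $\beta=\al-\al^n$, and let $S_Y$ and $S_\beta$ be the suprema of $e^{\nu t}|Y(t)|$ and $e^{\nu t}\|\beta_t\|$ over $[0,n]$. By \eqref{qs}, and by \eqref{Ydot} integrated from $t$ to $n$,
\[
S_\beta\le C\|\beta_0\|+C\delta S_Y,\qquad S_Y\le\nu^{-1}(S_\beta+C\eps S_Y).
\]
Hence $S_\beta+S_Y\le C(\eps+\|\al_0\|)$, uniformly in $n$.

A subsequence of $X^n(0)$ converges. By \eqref{odeglob}, the corresponding slow solutions and their accelerations converge locally uniformly. The limit $X^*$ obeys the same bounds on $[0,\infty)$. The additional factor $\eps$ for the position comes from
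\[
x(t)-x^*(t)=-\eps\int_t^\infty\big(\Pi(v)-\Pi(v^*)\big)\,dr .
\]
Finally, the difference of two slow solutions satisfies $|Y(t)|\ge e^{-\eps L_0t}|Y(0)|$, and $\eps L_0<\nu$. This gives uniqueness.
\end{proof}

\begin{lemma}\label{le:reg}
Slow solutions are smooth, and $|Z^{(j)}(\tau)|\le C_j|Z'(\tau)|$ for all $j\ge1$, with $C_j$ independent of $\eps$.
\end{lemma}

\begin{proof}
The function $n(\tau)=|Z'(\tau)|$ is bounded uniformly in $\eps$. Comparing $Z$ with its small time shifts in \eqref{odeglob}, we get
\begin{equation}\label{n}
n(\tau_1)\le e^{L_0|\tau_1-\tau_2|}\,n(\tau_2).
\end{equation}
Write the integral in \eqref{sys} as $\int_{t-h}^tK(v_t;t-r)\al(r)\,dr$. If $\al$ has $j$ bounded continuous derivatives, then the kernel has $j+1$ such derivatives in $t$, and it vanishes at both endpoints. Hence $\al$ has $j+1$ bounded continuous derivatives. So for fixed $\eps$ all derivatives of $\al$ are bounded.

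In the variable $\tau$ the equation reads
\[
u'(\tau)=\int_0^hK\,u'(\tau-\eps s)\,ds+g(Z(\tau)).
\]
Here $K$ is the integral over $\om$ of a smooth function, with bounded derivatives, of $u(\tau)$, $u(\tau-\eps s)$ and $\int_0^s\Pi(u(\tau-\eps\theta))\,d\theta$. Assume the claim for all orders up to $j$, and differentiate $j$ times in $\tau$ with $s$ fixed. Then $u^{(j+1)}$, as a function of $t$, is a bounded solution of \eqref{lin}. Each term of the forcing contains at least one of the factors $Z',\dots,Z^{(j)}$, evaluated in $[\tau-\eps h,\tau]$, and its other factors are bounded. By \eqref{n} the forcing is at most $Cn(\tau)$. Lemma \ref{le:lin} and \eqref{n} now give
\[
|u^{(j+1)}(\tau)|\le C\sup_{r\ge0}e^{-\nu r}n(\tau-\eps r)\le Cn(\tau).
\]
The bound for $y^{(j+1)}=(\Pi(u))^{(j)}$ follows from the induction hypothesis.
\end{proof}

\begin{lemma}\label{le:exp}
At every time when a slow solution lies in $\cD$,
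\begin{equation}\label{LDexact}
M(u)u'=F+\eps\cA(u,u',u'')+O(\eps^2|Z'|).
\end{equation}
Moreover, statement (a) of Theorem \ref{th:main} holds.
\end{lemma}

\begin{proof}
Since $|\al|\le A_*\eps$, the cutoff $\Pi$ is inactive on the delay interval and near it. For fixed $\om$ introduce the retarded time $\sigma=\tau-\om\cdot y(\tau)$, so that $\partial_\sigma=\chi^{-1}\partial_\tau$. Regard $W_\om=\chi^{-2}Nu'$ as a function of $\sigma$. Taking the argument of $\Lambda'$ as the variable of integration, we rewrite \eqref{sys} as
\[
M_0(u)u'=F+\int\chi N^T\int_0^{2R}\Lambda'(p)\,W_\om(\sigma-\eps p)\,dp\,d\mu .
\]
By Lemma \ref{le:reg} and \eqref{n}, $W_\om$ and its first two derivatives are $O(n)$ on the interval involved, where $n=|Z'(\tau)|$. We insert
\[
W_\om(\sigma-\eps p)=W_\om(\sigma)-\eps p\int_0^1\partial_\sigma W_\om(\sigma-\eps p\theta)\,d\theta
\]
and use $\int_0^\infty\Lambda'=-\Lambda(0)$ and $\int_0^\infty p\Lambda'(p)\,dp=-Q^2/2$. This gives
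\begin{gather}
M(u)u'=F+\eps\cR,\qquad |\cR|+|\cR'|\le Cn,\label{R}\\
\cR=\frac{Q^2}2\int N^T(\chi^{-2}Nu')'\,d\mu+O(\eps n).\notag
\end{gather}
Since $N'=\chi^{-1}(Nu')\otimes\om$, the last integral equals
\[
\Big(\int\chi^{-2}N^TNu'\,d\mu\Big)'-\int\chi^{-3}|Nu'|^2\,\om\,d\mu .
\]

Let $\langle\cdot\rangle=2\pi\int\cdot\,d\mu$ be the mean over $S^2$. We have $\langle\chi^{-2}\rangle=\ga^2$. Successive differentiation in $u$ gives
\begin{gather*}
\langle\chi^{-3}\om\rangle=\ga^4u,\qquad
3\langle\chi^{-4}\om\otimes\om\rangle=\ga^4I+4\ga^6u\otimes u,\\
3\langle\chi^{-5}(\om\cdot\eta)^2\om\rangle=\ga^6|\eta|^2u+6\ga^8(u\cdot\eta)^2u+2\ga^6(u\cdot\eta)\eta .
\end{gather*}
Also $|N\eta|^2=|\eta|^2+2\chi^{-1}(\om\cdot\eta)(u\cdot\eta)-\ga^{-2}\chi^{-2}(\om\cdot\eta)^2$. Combining these formulas, we obtain
\begin{equation}\label{ang}
\frac{Q^2}2\int\chi^{-2}N^TN\,d\mu=\Sigma(u),\qquad
\frac{Q^2}2\int\chi^{-3}|N\eta|^2\om\,d\mu=\cP(u,\eta)\,u .
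\end{equation}
Together with \eqref{schott}, this proves \eqref{LDexact}.

By \eqref{R} and its derivative, $u'=G_0(Z)+O(\eps n)$ and $u''=J_0(Z)+O(\eps n)$. The first relation shows that $n\le C(|u|+|\nabla V(y)|)$ for small $\eps$. Substituting both relations in \eqref{LDexact}, we get
\[
G_\eps(Z)=u'=G_0(Z)+\eps G_1(Z)+O(\eps^2n).
\]
A slow solution passes through every point of $\cD$, so (a) is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
It remains to prove (b) and (c).

A solution as in (b) extends to a slow solution, whose speed is at most $c_2$ for $-h\le t\le T/\eps$. Put $q=x/\eps$, and solve the linear equations \eqref{maxwell} for $t\ge-h$, starting from the soliton with center $q(-h)$ and velocity $v(-h)$. The resulting field has finite energy. By Lemma \ref{le:force}, for $t\ge0$ equation \eqref{newton} coincides with the last equation in \eqref{sys}. This proves (b).

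For (c), fix a small $\delta\le\delta_2$. Choose $t_0\ge t_1+h$ such that the solution with $\eps=0$ has $\|\al_{t_0}\|\le\delta/2$. By Proposition \ref{pr:wp}, $\|\al_{t_0}\|\le\delta$ for all small $\eps$. Lemma \ref{le:track} gives a unique slow solution satisfying \eqref{track} for $t\ge t_0$. On the fixed interval $[0,t_0]$ both accelerations are bounded uniformly in $\eps$, so \eqref{track} holds there with a larger $C_1$. For $t\ge0$ we have
\[
|v^*(t)|\le c_0+C(\delta+\eps)+A_*\eps t_0\le c_1 ,
\]
provided $\delta$ and then $\eps$ are small enough. Finally, $|X^*(0)-X(t)|\le C\eps t+C_1e^{-\nu t}$. We let $\eps\to0$ with $t$ fixed, and then $t\to\infty$, to obtain $X^*(0)\to(0,v_+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:LL}]
For soliton data \eqref{sys} holds for all $t\ge0$, and $\|\al_0\|\le C\eps$. Lemma \ref{le:track} with $t_0=0$ gives the first claim in (a) and the bound $|y^*(0)|\le C\eps^2$.

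Put $\beta=\al-\al^*$. Proposition \ref{pr:diss} gives $|\al|\le C\eps$, whence $\|v_t-v^0\|\le C\eps t$. By \eqref{Klip} and \eqref{phi},
\[
\beta(t)-\int_0^hK_{v^0}(s)\beta(t-s)\,ds=O\big(\eps^2(1+t)e^{-\nu t}\big),\qquad t\ge0 .
\]
We integrate this over $t\ge0$. We have $\int_0^\infty\beta\,dt=v^*(0)-v^0$. On $[-h,0)$ we have $\beta=-\al^*=-\eps G_0(0,v^0)+O(\eps^2)$. Therefore
\[
\big(I-\widetilde K_{v^0}(0)\big)\big(v^*(0)-v^0\big)=-\eps\int_0^hsK_{v^0}(s)\,ds\;G_0(0,v^0)+O(\eps^2).
\]
After multiplication by $M_0(v^0)$, the matrix on the left becomes $\Delta_{v^0}(0)=M(v^0)$. The integral on the right becomes $\partial_\la\Delta_{v^0}(0)$, which equals $-\Sigma(v^0)$ by \eqref{Delta} and \eqref{ang}. This completes the proof of (a).

By (a), the initial values of $(y^*,u^*)$ and $(\bar y,\bar u)$ differ by $O(\eps^2)$. By Theorem \ref{th:main}(a), so do the vector fields. Since $|u^*|\le c_0+C\eps$, Gronwall's lemma shows that $(\bar y,\bar u)$ stays in $\cD$ and within $C_T\eps^2$ of $(y^*,u^*)$ on $[0,T]$. Now (b) follows from (a).

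Along the slow solution, \eqref{LDexact} and \eqref{schott} give
\[
H'=u\cdot\big(M(u)u'-F\big)=\eps\big(u\cdot\Sigma(u)u'\big)'-\eps\cP(u,u')+O(\eps^2).
\]
Integrating, we obtain (c) for this solution. By (a), passing to the true solution changes $H$ by $O(\eps)$ and $\cP$ by $O(e^{-\nu\tau/\eps})$. This proves (c).
\end{proof}

\section{Examples}\label{s:ex}

In the first two examples the data are soliton data and (S1) holds. Both concern times at which radiation has changed the motion by an amount of order one.

\subsection{Synchrotron damping}

Let $Q\ne0$, $V=0$, $b=(0,0,b_0)$ with $b_0\ne0$, and $0\ne v^0\perp b$. Since $L$ is radial, $M(u)$ has an eigenvalue $m_\parallel(|u|)$ along $u$ and an eigenvalue $m_\perp(|u|)$ on $u^\perp$. Let $\varrho$ solve
\[
\frac{d\varrho}{ds}=-\Theta(\varrho)\varrho,\quad\varrho(0)=|v^0|,\qquad
\Theta(r)=\frac{Q^2b_0^2}{6\pi(1-r^2)^2\,m_\parallel(r)\,m_\perp(r)^2}.
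\]
We claim that the solution of \eqref{maxwell}, \eqref{newton} satisfies
\begin{equation}\label{sync}
\sup_{t\ge0}\big||\dot q(t)|-\varrho(\eps^2t)\big|\le C\eps .
\end{equation}

System \eqref{sys} is invariant under reflection in the plane $b^\perp$. By uniqueness, the true solution and the slow solution which tracks it both lie in this plane. There
\[
G_0=\frac{u\times b}{m_\perp},\qquad J_0=-\frac{b_0^2}{m_\perp^2}\,u,\qquad G_1=-\Theta(|u|)\,u .
\]
By Theorem \ref{th:main}(a), the speed $r=|u^*|$ satisfies $r'=-\eps\Theta(r)r\,(1+O(\eps))$ for all $\tau\ge0$. Also $r(0)=|v^0|+O(\eps)$. Separation of variables gives
\[
r(\tau)=\varrho\big(\eps\tau+O(\eps+\eps^2\tau)\big).
\]
The derivative of $\varrho$ decays exponentially, so $|r(\tau)-\varrho(\eps\tau)|\le C\eps$ for all $\tau\geq0$. Theorem \ref{th:LL}(a) now gives \eqref{sync}.

\subsection{Oscillations in a potential well}

Let $b=0$, let $V$ be invariant under rotations about an axis through the origin, and let $v^0$ point along this axis. By symmetry the motion is one-dimensional. Suppose that the orbit of $y''=G_0$ through $(0,v^0)$ belongs to a smooth family of closed orbits, parametrized by $H$ in an open interval. Let $T(H)$ be the period, and let $\overline\cP(H)$ be the time average of $\cP(u,G_0)$ over the orbit. Let $\bar H$ solve
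\[
d\bar H/ds=-\overline\cP(\bar H),\qquad \bar H(0)=H(0,v^0),
\]
and assume that it stays in this interval for $0\le s\le s_0$. Then
\begin{equation}\label{aver}
|H(\eps q(t),\dot q(t))-\bar H(\eps^2t)|\le C\eps,\qquad 0\le t\le s_0\eps^{-2}.
\end{equation}

Indeed, along the slow solution $H'=\eps\,u\cdot\cA(u,G_0,J_0)+O(\eps^2)$. Put $\tau_0=0$ and $\tau_{j+1}=\tau_j+T(H_j)$, where $H_j$ is the value of $H$ at $\tau_j$. On $[\tau_j,\tau_{j+1}]$ the slow solution is within $O(\eps)$ of a closed orbit. By \eqref{schott},
\[
H_{j+1}-H_j=-\eps(\tau_{j+1}-\tau_j)\,\overline\cP(H_j)+O(\eps^2).
\]
This is Euler's scheme for $\bar H$, with steps of order $\eps$ and local errors $O(\eps^2)$. The discrete Gronwall inequality and Theorem \ref{th:LL}(a) give \eqref{aver}.

\subsection{Exceptional masses}

Two integrations by parts show that $\xi^2\ell(i\xi)\to\Lambda''(0)<0$ as $|\xi|\to\infty$. By \eqref{ell}, $\ell(i\xi)$ is real at the real zeros of $\hat\kappa$. So every sufficiently large real zero $\xi$ produces a mass $m=-\ell(i\xi)/3\pi>0$ which violates (S1).

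Under (S1), Theorems \ref{th:main}(a) and \ref{th:LL}(a) imply for soliton data that
\begin{equation}\label{accel}
|u'(\tau)-G_0(y(\tau),u(\tau))|\le C\big(\eps+e^{-\nu\tau/\eps}\big),\qquad\tau\ge0 .
\end{equation}
The following statement shows that (S1) is necessary even for this consequence.

\begin{proposition}
Assume (R1) and (F1), and suppose that (S1) fails. Take soliton data with $v^0=0$, and let $\nabla V(0)\ne0$. Then there are no $C,\nu>0$ such that \eqref{accel} holds for all small $\eps$.
\end{proposition}

\begin{proof}
On bounded intervals of $t$, Gronwall's lemma applied to \eqref{sys} shows that $\al=O(\eps)$. It also shows that $\al/\eps$ converges to the solution $\beta$ of
\[
\beta(t)=\int_0^tK_0(t-r)\beta(r)\,dr-m^{-1}\nabla V(0).
\]
If \eqref{accel} held, we would have $|\beta(t)-G_0(0,0)|\le Ce^{-\nu t}$. The Laplace transform $\widetilde\beta$ would then be holomorphic in $\{\operatorname{Re}\la>-\nu\}\setminus\{0\}$, and it would satisfy
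\[
\Big(m+\frac{\ell(\la)}{3\pi}\Big)\widetilde\beta(\la)=-\frac{\nabla V(0)}\la
\]
there. This is impossible at a point $\la=i\xi\ne0$ where (S1) fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} D. Bohm and M. Weinstein, The self-oscillations of a charged particle, Phys. Rev. 74 (1948), 1789--1798.

\bibitem{Ch} C. Chicone, Inertial and slow manifolds for delay equations with small delays, J. Differential Equations 190 (2003), 364--406.

\bibitem{CL} I. Chueshov and I. Lasiecka, Long-time behavior of second order evolution equations with nonlinear damping, Mem. Amer. Math. Soc. 195 (2008), no. 912.

\bibitem{CR} I. Chueshov and A. Rezounenko, Dynamics of second order in time evolution equations with state-dependent delay, Nonlinear Anal. 123--124 (2015), 126--149.

\bibitem{Dr} R. D. Driver, Linear differential systems with small delays, J. Differential Equations 21 (1976), 148--166.

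\bibitem{GHW} S. Gralla, A. Harte and R. Wald, Rigorous derivation of electromagnetic self-force, Phys. Rev. D 80 (2009), 024031.

\bibitem{GLS} G. Gripenberg, S.-O. Londen and O. Staffans, Volterra Integral and Functional Equations, Cambridge University Press, 1990.

\bibitem{IKM} V. Imaykin, A. Komech and N. Mauser, Soliton-type asymptotics for the coupled Maxwell--Lorentz equations, Ann. Henri Poincar\'e 5 (2004), 1117--1135.

\bibitem{IKS} V. Imaykin, A. Komech and H. Spohn, On scattering of solitons for Maxwell equation coupled to a particle, arXiv:0807.1972.

\bibitem{KK} A. Komech and E. Kopylova, Attractors of Hamilton nonlinear partial differential equations, arXiv:1907.06998.

\bibitem{KKS} A. Komech, M. Kunze and H. Spohn, Effective dynamics for a mechanical particle coupled to a wave field, Comm. Math. Phys. 203 (1999), 1--19.

\bibitem{KS} A. Komech and H. Spohn, Long-time asymptotics for the coupled Maxwell--Lorentz equations, Comm. Partial Differential Equations 25 (2000), 559--584.

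\bibitem{Ko} E. Kopylova, On soliton asymptotics for Maxwell--Lorentz equations with rotating particle, arXiv:2609.25391.

\bibitem{KuS} M. Kunze and H. Spohn, Adiabatic limit for the Maxwell--Lorentz equations, Ann. Henri Poincar\'e 1 (2000), 625--653.

\bibitem{KuS2} M. Kunze and H. Spohn, Radiation reaction and center manifolds, SIAM J. Math. Anal. 32 (2000), 30--53.

\bibitem{LL} L. D. Landau and E. M. Lifshitz, The Classical Theory of Fields, 4th ed., Pergamon, 1975.

\bibitem{LP} P. Lax and R. Phillips, Scattering Theory, Academic Press, 1967.

\bibitem{Sp00} H. Spohn, The critical manifold of the Lorentz--Dirac equation, Europhys. Lett. 50 (2000), 287--292.

\bibitem{Sp04} H. Spohn, Dynamics of Charged Particles and Their Radiation Field, Cambridge University Press, 2004.

\end{thebibliography}

\end{document}
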